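\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{pf}{\par\textit{\textbf{Proof.}}}{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\Simp}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Exact small-gain and dwell-time conditions for interconnected impulsive systems with and without time-delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
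In this paper, we determine when the Lyapunov functions of the subsystems of an impulsive network imply input-to-state stability (ISS). We prove a necessary and sufficient condition on their rates and gains. It allows nonlinear rates, nonlinear gains, time-delays and different impulse time sequences for different subsystems. Then, we make the condition explicit under average dwell-time constraints. For a single time-delay system we compute the optimal constant in the Lyapunov-Razumikhin theorem. For delay-free networks with a common impulse sequence and an integer chatter bound, the condition is the small-gain condition for one matrix of size $2n$. For nonlinear gains and large delays it is the small-gain condition for suitably enlarged gains. For linear gains, arbitrary delays and several impulse sequences it reduces to cycle tests on finite graphs. Examples illustrate the resulting thresholds.
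\end{abstract}

\end{frontmatter}

\section{Introduction}

The state of an impulsive system follows a differential equation and jumps at prescribed times. If the flow or the jumps are destabilizing, then stability depends on how often the jumps occur. For input-to-state stability (ISS) \cite{Son89} this was quantified in \cite{HLT08}, using exponential Lyapunov functions and the average dwell-time condition of \cite{HeM99}. Time-delay systems were treated, among others, in \cite{ChZ09,LiZ}.

Networks of impulsive systems were studied by Dashkovskiy, Kosmykov, Mironchenko and Naujok \cite{DKMN}. Their main result, Theorem~4.2, assumes linear gains that satisfy the small-gain condition of \cite{DRW07,DRW10}, and one impulse sequence for all subsystems. It gives uniform ISS over the class $\Simp[\mu,\lambda]$ of sequences with
\begin{equation}\label{eq:old}
-dN(t,s)-(c-\lambda)(t-s)\le\mu\quad\text{for all }t\ge s,
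\end{equation}
where $N(t,s)$ counts the impulses in $(s,t]$, and $c$, $d$ are the worst flow rate and the worst jump rate in the network. Their Razumikhin-type results require in addition gains below $e^{-\mu}$. General Lyapunov functions, general gains and different impulse sequences are listed there as open problems.

Several extensions are known. Non-exponential Lyapunov functions and power gains were considered in \cite{DaM13}, and a scalar comparison method was developed in \cite{MaH}. In \cite{LNT14,MYL18} the Lyapunov functions of the subsystems are multiplied by functions of dwell-time clocks, at the price of larger gains. Two subsystems with different impulse sequences were treated in \cite{DaF16}, where a precise account of subsystems with different types of instability is left open. All these conditions are sufficient ones. Necessity of small-gain conditions, for the family of all systems with given Lyapunov estimates, is known for continuous systems \cite{ItJ09}. The converse theorems of \cite{DeT} answer a different question, namely the existence of Lyapunov functions for a given switched system.

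In this paper we find the weakest possible condition. Theorem~\ref{th:main} characterizes the rates and gains which guarantee ISS, for nonlinear rates and gains, arbitrary delay and an arbitrary class of impulse sequences. Its only hypothesis is the usual small-gain condition in the delay-free case. Hence no theorem which derives an ISS estimate from these data alone can cover more cases. We then evaluate the condition. Theorem~\ref{th:raz} replaces $e^{-\mu}$ by the optimal constant. Theorem~\ref{th:block} gives the optimal form of \cite[Theorem~4.2]{DKMN} for destabilizing jumps and integer chatter bounds, together with a Lyapunov function. Theorem~\ref{th:nonlin} treats nonlinear gains. Theorem~\ref{th:graph} gives finite tests for linear gains, with delays and several impulse sequences.

Three ideas come from earlier work. Reading a Razumikhin condition as a small-gain condition is due to \cite{Tee98}. Dwell-time clocks in Lyapunov functions are taken from \cite{LNT14,MYL18}. The rounding argument in Theorem~\ref{th:graph} is the digitization of timed systems \cite{HMP92}; see \cite{BBL08} for the related computation of optimal mean costs.

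Section~2 fixes the setting and Section~3 contains the general criterion. Section~4 is devoted to single systems and Section~5 to networks. Examples follow in Section~6, and Section~7 sums up and states what remains open.

\section{Preliminaries}

We write $r_+:=\max\{r,0\}$, and $\{r\}\in[0,1)$ is the fractional part of $r$. The classes $\K_\infty$ and $\KL$ are the usual ones, and $\KL$-functions are continuous. All signals are right-continuous and have left limits $v^-(t)$. The upper right Dini derivative is $D^+$. For a maximal delay $\theta\ge0$ we put $v^t(s):=v(t+s)$, $s\in[-\theta,0]$, and
\[
\|v^t\|:=\sup_{t-\theta\le s\le t}|v(s)|,\qquad \|v^t\|^-:=\sup_{t-\theta\le s\le t}|v^-(s)|.
\]

We consider networks with state $x=(x_1,\dots,x_n)$ of the form
\begin{equation}\label{eq:sys}
\begin{aligned}
\dot x_i(t)&=f_i(x^t,u(t)), && t\notin T_i,\\
x_i(t)&=g_i((x^t)^-,u^-(t)), && t\in T_i.
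\end{aligned}
\end{equation}
The sets $T_i\subset(0,\infty)$ have no finite accumulation points. The initial time $t_0\ge0$ is arbitrary, and only impulses after $t_0$ act. As in \cite{DKMN}, the $f_i$ are locally Lipschitz, solutions exist and are unique, and bounded solutions can be continued. By $\Simp$ we denote a nonempty class of tuples $T=(T_1,\dots,T_n)$.

\begin{definition}\label{def:data}
\emph{Lyapunov data} consist of $\theta$, of functions $\alpha_i,\gamma_{ij},\chi_{ij},\gamma_i\in\K_\infty\cup\{0\}$, and of locally Lipschitz $\varphi_i:\R_+\to\R$ with $\varphi_i(0)=0$ such that $\dot y=-\varphi_i(y)$ has a flow $\Phi_i^t$ defined for all $t\ge0$. The network \eqref{eq:sys} \emph{has these data} if there are continuous, positive definite, radially unbounded functions $V_i$ such that along all solutions $v_i(t):=V_i(x_i(t))$ satisfies, for $t>t_0$,
\begin{align}
&v_i(t)>\max_j\{\gamma_{ij}(\|v_j^t\|),\gamma_i(|u(t)|)\}\ \Rightarrow\ D^+v_i(t)\le-\varphi_i(v_i(t)),&& t\notin T_i,\label{eq:flow}\\
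&v_i(t)\le\max_j\{\alpha_i(v_i^-(t)),\chi_{ij}(\|v_j^t\|^-),\gamma_i(|u^-(t)|)\},&& t\in T_i.\label{eq:jump}
\end{align}
The data are \emph{exponential} if $\varphi_i(r)=c_ir$ and $\alpha_i(r)=e^{-d_i}r$ with $c_i,d_i\in\R$. They are \emph{linear} if, in addition, all $\gamma_{ij},\chi_{ij}$ are linear. We identify linear functions with their slopes.
\end{definition}

The network theorems of \cite{DKMN} concern linear data with $\chi_{ij}=\gamma_{ij}$. The proof of the Razumikhin theorem there uses \eqref{eq:jump} with $\chi_{11}=e^{-d_1}\gamma_{11}$. Both choices satisfy
\begin{equation}\label{eq:J}
\chi_{ij}\le\max\{1,e^{-d_i}\}\,\gamma_{ij},
\end{equation}
which we assume only where it is stated. Our sufficiency proofs use nothing but \eqref{eq:flow}, \eqref{eq:jump}. With $\theta=0$ they therefore apply also to Lyapunov-Krasovskii functionals $v_i(t)=V_i(x_i^t)$ that are continuous between impulses.

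\begin{definition}
The data \emph{guarantee ISS over} $\Simp$ if there are $\beta\in\KL$ and $\gamma\in\K_\infty$ such that for every network with these data, every $T\in\Simp$ and every solution
\[
\max_iv_i(t)\le\max\{\beta(\max_i\|v_i^{t_0}\|,t-t_0),\gamma(\|u\|_{[t_0,t]})\},\qquad t\ge t_0.
\]
\end{definition}
In this case every such network is uniformly ISS over $\Simp$ in the sense of \cite{DKMN}.

A matrix $\Gamma=(\gamma_{ij})$ satisfies the \emph{small-gain condition} if $\gamma_{i_1i_2}\circ\dots\circ\gamma_{i_ki_1}(r)<r$ for all $r>0$, $k\ge1$ and distinct $i_1,\dots,i_k$. For linear gains this holds if and only if there is a positive vector $s$ with $\gamma_{ij}s_j<s_i$ for all $i,j$, see \cite{DRW10}.

A \emph{dwell-time class} is given by a partition of the subsystems into \emph{groups} and by finitely many \emph{constraints}. The members of a group share one impulse sequence. A constraint $q$ concerns one group. It has a sign $\sigma_q=\pm1$, a dwell-time $\tau_q>0$ and a chatter bound $N_q\ge1$, and it requires
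\begin{equation}\label{eq:adt}
\sigma_q\big(\tau_qN(t,s)-(t-s)\big)\le b_q:=N_q\tau_q,\qquad t\ge s\ge0,
\end{equation}
where $N(t,s)$ refers to that group. For $\sigma_q=1$ this is the average dwell-time condition, and we speak of an \emph{upper} constraint. For $\sigma_q=-1$ it is the reverse condition, a \emph{lower} constraint. If $d(c-\lambda)<0$, then \eqref{eq:old} is a constraint with sign $-\sign d$, dwell-time $|d|/|c-\lambda|$ and chatter bound $\mu/|d|$. Assuming $N_q\ge1$ loses nothing. Otherwise an upper constraint forbids impulses, and a lower one is equivalent to the constraint with dwell-time $b_q$ and chatter bound $1$.

The \emph{debt} $z_q(t)$ is the supremum of the left-hand side of \eqref{eq:adt} over $s\in[0,t]$. It starts at $0$ and evolves by
\begin{equation}\label{eq:debt}
z_q\mapsto(z_q-\sigma_q\ell)_+,\qquad z_q\mapsto(z_q+\sigma_q\tau_q)_+
\end{equation}
over an interval of length $\ell$ without impulses and at an impulse of the group, respectively. The constraint says that $z_q\le b_q$ at all times. A \emph{burst} is a finite number of impulses within an arbitrarily short time.

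\section{A Lyapunov-type theorem}

We follow the ways in which a large value can travel through the network.

\begin{definition}
Let $T\in\Simp$. The following \emph{steps} connect points $(i,t)$ and $(i,t^-)$:
\begin{center}\small
\begin{tabular}{llll}
step & from, to & condition & gain\\ \hline
flow & $(i,s)\to(i,t^-)$ & $s<t$, $(s,t)\cap T_i=\emptyset$ & $\Phi_i^{t-s}$\\
pass & $(i,t^-)\to(i,t)$ & none & $\alpha_i$ if $t\in T_i$, else $\Id$\\
link & $(j,s)\to(i,t)$ & $0\le t-s\le\theta$ & $\gamma_{ij}$\\
jump link & $(j,s^-)\to(i,t)$ & $0\le t-s\le\theta$, $t\in T_i$ & $\chi_{ij}$
\end{tabular}
\end{center}
A \emph{chain} $\pi$ is a finite, possibly empty, sequence of consecutive steps which starts at a point of the form $(j,s)$. Its \emph{gain} $G_\pi$ is the composition of the gains of its steps, and $|\pi|$ is the time from its first to its last point.
\end{definition}

\begin{theorem}[Exact Lyapunov-type theorem]\label{th:main}
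If $\theta=0$, assume that $\Gamma$ satisfies the small-gain condition. Then the data guarantee ISS over $\Simp$ if and only if there is $\beta\in\KL$ such that
\begin{equation}\label{eq:chain}
G_\pi(r)\le\beta(r,|\pi|)\quad\text{for all $r\ge0$ and all chains $\pi$ of all }T\in\Simp.
\end{equation}
\end{theorem}

By the standard construction of $\KL$-bounds, \eqref{eq:chain} holds if all $G_\pi$ lie below one $\K_\infty$-function and $\sup_{|\pi|\ge t}G_\pi(r)\to0$ as $t\to\infty$ for each $r$.

For necessity we need networks that follow a prescribed chain. For $M\in\N$ let $\gamma^M_{ij}(r):=\inf_{s\ge0}(\gamma_{ij}(s)+M|r-s|)$. These functions are nondecreasing and Lipschitz, and they increase to $\gamma_{ij}$. Consider the network of scalar subsystems
\begin{equation}\label{eq:model}
\begin{aligned}
\dot x_i&=-\varphi_i(|x_i|)\sign x_i+M\big(\max_j\gamma^M_{ij}(\|x_j^t\|)-|x_i|\big)_+, && t\notin T_i,\\
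x_i&=\max_j\{\alpha_i(|x_i^-|),\chi_{ij}(\|x_j^t\|^-)\}, && t\in T_i.
\end{aligned}
\end{equation}
Its flow map is locally Lipschitz, it has the given data with $V_i=|x_i|$, and nonnegative initial functions give nonnegative solutions.

\begin{lemma}\label{lem:real}
Let $\pi$ be a chain from $(k,s_0)$ to $(k',t_1^-)$. For each $M$ let $x^M$ be a nonnegative solution of \eqref{eq:model} on $[s_0,t_1]$ with $x^M_k(s_0)\ge r$. Then $\liminf_{M\to\infty}(x^M_{k'})^-(t_1)\ge G_\pi(r)$.
\end{lemma}

\begin{pf}
Let $y$ be the value obtained by applying the steps of $\pi$ to $r$ up to a given point. We prove the following by induction along $\pi$.
\begin{itemize}
\item At a point $(j,s^-)$ we have $\liminf_M(x_j^M)^-(s)\ge y$.
\item At a point $(j,s)$, for every $y'<y$ there is $\delta>0$ such that for each $\eps\in(0,\delta)$ we have $x_j^M\ge y'$ on $[s+\eps,s+\delta]$ for all large $M$.
\end{itemize}
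Between impulses $\dot x_j^M\ge-\varphi_j(x_j^M)$. This settles flows. It also shows that the second statement follows from $\liminf_Mx_j^M(s)\ge y$. Together with the jump equation, this settles the first point, passes and jump links.

Consider a link from $(j,s)$ to $(i,t)$ with $y>0$. Take $0<y'<y$ and a corresponding $\delta$, so small that $(t,t+\delta]$ contains no impulse. For large $M$ we have on $[t+\eps/2,t+\delta]$
\[
\dot x_i^M\ge-\varphi_i(x_i^M)+M\big(\gamma_{ij}^M(y')-x_i^M\big)_+.
\]
If $y''<\gamma_{ij}(y')$, the right-hand side tends to $\infty$ with $M$, uniformly for $x_i^M\in[0,y'']$. Hence $x_i^M\ge y''$ on $[t+\eps,t+\delta]$ for large $M$. Since $y''$ can be taken arbitrarily close to $\gamma_{ij}(y)$, the induction is complete.
\end{pf}

\textit{\textbf{Proof of Theorem~\ref{th:main}.}}
We begin with necessity. Apply the guaranteed estimate to \eqref{eq:model} with $u=0$, initial time $s_0$ and all components of the initial function equal to $r$. The solutions are bounded, hence global. Lemma~\ref{lem:real} gives \eqref{eq:chain} for chains ending at a point $(i,t^-)$. To any other chain we append an arbitrarily short flow and use continuity.

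Now assume \eqref{eq:chain}. Then $\Gamma$ satisfies the small-gain condition also if $\theta>0$, because a cycle of links of length $\theta$ can be repeated arbitrarily often. Fix a solution on $[t_0,t_1]$. Let $R:=\max_i\|v_i^{t_0}\|$, $\hat R:=\max_{i,j}\{R,\gamma_{ij}(R),\chi_{ij}(R)\}$ and $U>\max_i\gamma_i(\|u\|_{[t_0,t_1]})$. Define $w_i(t)$ as the supremum of the following numbers, where $\pi$ ends at $(i,t)$:
\begin{itemize}
\item $G_\pi(\hat R)$, for $\pi$ starting at a time in $[t_0,t_0+\theta]$;
\item $G_\pi(U)$, for $\pi$ starting at any time not before $t_0$.
\end{itemize}
Then $w_i\ge U>0$, and $w_i(t)\ge\hat R$ for $t\le t_0+\theta$. Moreover, $w_i(t)\ge G_\pi(w_j(s))$ for every chain from $(j,s)$ to $(i,t)$ with $s\ge t_0$. By \eqref{eq:chain},
\[
w_i(t)\le\max\{\beta(\hat R,(t-t_0-\theta)_+),\beta(U,0)\}.
\]
It therefore suffices to prove $v_i\le w_i$ on $[t_0,t_1]$ and to let $U$ decrease. Call $(i,t)$ \emph{bad} if $v_i(t)>w_i(t)$. Suppose that bad points exist, and let $t^*$ be the infimum of their times.

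\emph{No point $(i,t^*)$ is bad.} This is clear if $t^*=t_0$, so let $t^*>t_0$. Consider a step with gain $G$ from $(j,s^-)$ to $(i,t^*)$, where $s>t_0$. Precede it by a flow from $(j,s')$ with $s'<s$. This point is not bad, so $w_i(t^*)\ge G(\Phi_j^{s-s'}(v_j(s')))$. Letting $s'\uparrow s$ gives $w_i(t^*)\ge G(v_j^-(s))$. If instead $t^*-\theta\le s\le t_0$, then $\chi_{ij}(v_j^-(s))\le\hat R\le w_i(t^*)$. Thus $w_i(t^*)$ dominates all terms in \eqref{eq:jump} if $t^*\in T_i$, and it dominates $v_i^-(t^*)=v_i(t^*)$ otherwise.

Consequently, the set $B$ of indices whose bad times accumulate at $t^*$ from the right is nonempty. Let $i\in B$, and let $(i,t)$ be bad with no impulse in $(t^*,t]$.

\emph{The premise of \eqref{eq:flow} fails at some bad point $(i,s)$ with $s\in(t^*,t]$.} Suppose not. Let $s_0$ be the supremum of the times in $[t^*,t]$ that are not bad for $i$, and let $s_k\to s_0$ be such times. Then $D^+v_i\le-\varphi_i(v_i)$ on $(s_0,t)$. Since $v_i$ is continuous on $[t^*,t]$, we obtain the contradiction
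\[
v_i(t)\le\Phi_i^{t-s_0}(v_i(s_0))=\lim_k\Phi_i^{t-s_k}(v_i(s_k))\le w_i(t).
\]

At this point $(i,s)$ we have $U\le w_i(s)<v_i(s)\le\gamma_{ij}(\|v_j^s\|)$ for some $j$. Let $s'\in[s-\theta,s]$. If $s'\le t_0$ or $(j,s')$ is not bad, then $\gamma_{ij}(v_j(s'))\le w_i(s)$. Hence $j$ has a bad time in $(t^*,s]$, and
\[
U\le v_i(s)\le\gamma_{ij}\big(\sup\nolimits_{(t^*,s]}v_j\big).
\]
Let $t\downarrow t^*$ along a sequence for which $j$ does not change. We obtain $j\in B$ and $0<v_i(t^*)\le\gamma_{ij}(v_j(t^*))$. Every $i\in B$ has such a successor $j\in B$. A cycle of successors violates the small-gain condition. \hfill$\Box$

\medskip
For linear data the gains $G_\pi$ are numbers. Except in the marginal case of bounded gains that do not decay, necessity then holds in a stronger form.

\begin{proposition}\label{prop:lin}
Let the data be linear.
\begin{itemize}
\item[(a)] Condition \eqref{eq:chain} holds if and only if $G_\pi\le Ce^{-\lambda|\pi|}$ for some $C,\lambda>0$ and all chains.
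\item[(b)] Let $\Simp$ be a dwell-time class whose constraints have one sign. If $\sup_\pi G_\pi=\infty$, then for some $M$ and some periodic $T\in\Simp$ the network \eqref{eq:model} has an unbounded solution.
\end{itemize}
\end{proposition}

\begin{pf}
(a) Choose $L>0$ with $\beta(1,L)\le1/2$. After subdividing flows, every chain splits into chains with durations in $[L,L+\theta+1]$ and one shorter chain. Multiplying their gains gives the bound. The converse is obvious.

(b) Cut a chain at its last point in the subsystem where it starts, then at its last point in the next subsystem, and so on. This gives at most $n$ pieces, each starting and ending in the same subsystem, joined by single steps of bounded gain. Hence there are chains from some $(i,s)$ to $(i,t)$ with arbitrarily large gain.

Discard the impulses outside $(s,t]$ and shift $s$ to $0$. Prolong the chain in subsystem $i$ until all debts vanish. For upper constraints a flow of length $\max_qb_q$ without impulses does this. For lower constraints a burst of $\lceil\max_qN_q\rceil+1$ impulses of all groups does it. The gain changes by a bounded factor. So there is a chain from $(i,0)$ to $(i,P)$ which ends with a pass and has gain greater than $2$, and whose impulses can be repeated with period $P$.

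The initial functions in Lemma~\ref{lem:real} may depend on $M$. Hence, for large $M$, every nonnegative solution with $x_i(0)\ge1$ has $x_i(P)\ge2$. By homogeneity, $x_i(kP)\ge2^k$.
\end{pf}

\section{Single impulsive systems}

Let $n=1$, and let the data be exponential with rates $c$ and $d<0$ and Razumikhin gain $\gamma_t:=\gamma_{11}$. Let $\Simp$ be given by one upper constraint with parameters $\tau$ and $N_0$. The sequence of period $\tau$ shows that $c\tau+d>0$ is necessary for \eqref{eq:chain}. We put
\[
a_-:=-d,\qquad a_+:=c\tau+d,\qquad\vartheta:=\min\{\theta/\tau,N_0\},\qquad\eta:=1+\vartheta-N_0.
\]
If $\eta\le0$, let $\Delta:=0$. If $\eta>0$, let $p_-$ and $p_+$ be the least positive integers with
\[
\delta_-:=\{p_-\vartheta\}<\eta,\qquad\delta_+:=\{-p_+\vartheta\}<\eta,
\]
and let
\begin{equation}\label{eq:Delta}
\Delta:=\min\Big\{\frac{a_-\delta_-}{p_-},\ \frac{a_+\delta_+}{p_+},\ \frac{a_-(\eta-\delta_+)+a_+(\eta-\delta_-)}{p_-+p_+}\Big\}.
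\end{equation}

\begin{theorem}[Sharp Lyapunov-Razumikhin theorem]\label{th:raz}
Let $\theta>0$, $d<0$, $c\tau+d>0$, let \eqref{eq:J} hold, and define
\[
\gamma^*:=e^{d\vartheta+\Delta}.
\]
If $\gamma_t(r)<\gamma^*r$ for all $r>0$, then the data guarantee ISS over $\Simp$. If $\gamma_t(r)=\gamma r$ with $\gamma\ge\gamma^*$, they do not. If $\gamma>\gamma^*$, then a scalar system with these data has an unbounded solution for zero input and a periodic $T\in\Simp$.
\end{theorem}

\begin{pf}
Take $\tau$ as the unit of time, so that $c=a_-+a_+$. Put $\ell:=N_0-\vartheta=1-\eta\ge0$, and call $N_0-z\in[0,N_0]$ the \emph{credit}. It grows at rate $1$ until it reaches $N_0$, and it drops by $1$ at each impulse. Below, $C$ denotes constants independent of the chain. At first let $\gamma_t=\gamma\Id$ with $\gamma>0$.

\emph{Step 1: the gain of a chain.} By \eqref{eq:J} we may count a jump link as a link followed by its impulse. Let $\pi$ have $m$ links. Let $x_l$ be the minimum of $\ell$ and the credit at the beginning of the $l$th link. At the end of that link the credit is at most $x_l+\vartheta$. Suppose that, before the next link, $\pi$ passes $k_l$ impulses and flows for a total time $f_l$. Then
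\[
e_l:=x_l+\vartheta+f_l-k_l-x_{l+1}\ge0,
\]
and the contribution of this part to $\ln G_\pi$ is
\begin{equation}\label{eq:part}
a_-k_l-cf_l=a_-(\vartheta+x_l-x_{l+1})-(a_-e_l+a_+f_l).
\end{equation}
The part before the first link and the part after the last one contribute at most $a_-N_0-a_+f$ each, where $f$ is the flow time of the part.

\emph{Step 2: we show $\sum_{l<m}(a_-e_l+a_+f_l)\ge m\Delta-C$.} We may assume $\Delta>0$, so that $\ell<1$ and $\delta_\pm>0$. Regard the $x_l$ as points of the arc $I=[0,\ell]$ of the circle $\R/\Z$. Let moving a point cost $a_+$ per unit length upwards and $a_-$ per unit length downwards. Let $D(p,x)$ be the least cost of moving $p$ to $x$. As $k_l$ is an integer, $a_-e_l+a_+f_l\ge D(x_l+\vartheta,x_{l+1})$. Define
\[
W_0:=0,\qquad W_m(p):=\min_{x\in I}\big(D(p,x)+W_{m-1}(x+\vartheta)\big).
\]
The triangle inequality gives $W_m(p)\le D(p,p')+W_m(p')$. Hence our sum is at least $W_m(x_1)\ge W_m(0)-C$.

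Since $D$ is invariant under rotations, the function $x\mapsto W_{m-1}(x+\vartheta)$ satisfies the same inequality. So it never pays to move further than necessary. For $p\in I$ the minimum is attained at $x=p$. For $p\notin I$ it is attained by moving up to $0$ or down to $\ell$.

Starting from $0$, the rotation by $\vartheta$ first leaves $I$ after $p_+$ steps, at the point $1-\delta_+$. Starting from $\ell$, it first leaves $I$ after $p_-$ steps, at the point $\ell+\delta_-$. Thus an optimal sequence from $0$ is a walk, with a possibly incomplete last edge, in the graph
\begin{center}
\begin{tabular}{lcccc}
edge & $0\to0$ & $0\to\ell$ & $\ell\to\ell$ & $\ell\to0$\\ \hline
steps & $p_+$ & $p_+$ & $p_-$ & $p_-$\\
cost & $a_+\delta_+$ & $a_-(\eta-\delta_+)$ & $a_-\delta_-$ & $a_+(\eta-\delta_-)$
\end{tabular}
\end{center}
The mean costs of its three simple cycles are the three numbers in \eqref{eq:Delta}. Therefore $W_m(0)\ge m\Delta-C$.

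\emph{Step 3: sufficiency.} Let $F$ be the total flow time of $\pi$, so that $|\pi|\le F+m\theta$. For $0\le\eps<a_+$ let $\Delta_\eps$ be defined with $a_+-\eps$ in place of $a_+$. Summing \eqref{eq:part} and using Step~2 with this cost gives
\[
\ln G_\pi\le C+m(\ln\gamma+a_-\vartheta-\Delta_\eps)-\eps F.
\]
For $\gamma=\gamma^*$ and $\eps=0$ we see that the gains are bounded. For $\gamma<\gamma^*$ and small $\eps>0$ we see that they decay exponentially in $|\pi|$.

Now let $\gamma_t(r)<\gamma^*r$ for $r>0$. By monotonicity, $G_\pi(r)\le Cr$ for all chains. If $G_\pi(r)\ge\delta>0$, then all values along $\pi$ lie in $[\delta/C,Cr]$, after enlarging $C$. On this interval $\gamma_t\le\gamma\Id$ for some $\gamma<\gamma^*$. Hence $|\pi|$ is bounded in terms of $r$ and $\delta$. This proves \eqref{eq:chain}, and Theorem~\ref{th:main} applies.

\emph{Step 4: sharpness.} If $\Delta>0$, let $x_l$ follow the cheapest cycle of Step~2. If $\Delta=0$, let $x_{l+1}=\{x_l+\vartheta\}$, with $x_1=\ell$ if $\eta>0$ and $\delta_-=0$, and with $x_1=0$ otherwise. This sequence stays in $[0,\ell]$.

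We build a chain whose links have length $\theta$ and contain no impulses, and whose credit before the $l$th link is at least $x_l$. After that link the credit is at least $p:=x_l+\vartheta$. Apply a burst of $\lfloor p\rfloor$ impulses. If the cycle prescribes an upward move, flow for the time $1-\{p\}$ and apply one more impulse. The credit is now at least $x_{l+1}$, and it has never been negative. By \eqref{eq:part}, $\ln G_\pi\ge m\ln(\gamma/\gamma^*)-C$, while $|\pi|\ge m\theta$. The remaining claims follow from Theorem~\ref{th:main} and Proposition~\ref{prop:lin}(b), applied with $\chi_{11}=0$.
\end{pf}

\begin{remark}
For the class $\Simp[\mu,\lambda]$ we have $\mu=-dN_0$, and \cite[Theorem~3.13]{DKMN} requires $\gamma_t(r)<e^{-\mu}r$. We always have $\gamma^*\ge e^{-\mu}$, with equality only if $N_0$ is an integer and $\theta\ge N_0\tau$. If $N_0\ge1+\theta/\tau$, then $\gamma^*=e^{-(c-\lambda)\theta}$ does not depend on $\mu$ at all. For stabilizing jumps and $c<0$, Theorem~\ref{th:nonlin} below shows that the optimal constant is $e^{-\mu|c|/(|c|+\lambda)}$ for every $\theta>0$.
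\end{remark}

\section{Large-scale networks of impulsive systems}

We start with the setting of \cite[Theorem~4.2]{DKMN}. Let the data be linear with $\theta=0$. Let all subsystems share one impulse sequence, subject to one upper constraint with parameters $\tau$, $N_0$ and $b=N_0\tau$. Define
\[
\hat\Gamma:=\begin{pmatrix}\Gamma&E\\ J&\Gamma\end{pmatrix},\qquad E:=\diag(e^{-c_ib}),\qquad J:=\diag(\max\{1,e^{-d_iN_0}\}).
\]

\begin{theorem}\label{th:block}
Let \eqref{eq:J} hold and let $\Gamma$ satisfy the small-gain condition. If $\hat\Gamma$ satisfies the small-gain condition, with associated positive vector $(s^0,s^1)$, then the data guarantee ISS. A Lyapunov function of the state and the debt is
\[
V(x,z):=\max_i\frac{V_i(x_i)}{s_i(z)},\qquad s_i(z):=(s_i^0)^{1-z/b}(s_i^1)^{z/b}.
\]
If $N_0$ is an integer, the condition on $\hat\Gamma$ is also necessary.
\end{theorem}

\begin{pf}
The defining inequalities of $(s^0,s^1)$ give $\gamma_{ij}s_j(z)<s_i(z)$ for $z\in[0,b]$, and
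\[
\max\{1,e^{-d_iN_0}\}<s_i^1/s_i^0<e^{c_ib}.
\]
Put $\lambda:=\min_i(c_i-b^{-1}\ln(s_i^1/s_i^0))>0$ and $\gamma:=\max_i\gamma_i/s_i^0$.

If $V>\gamma(|u|)$, then the premise of \eqref{eq:flow} holds for every index attaining the maximum in $V$. The right derivative of $z$ is $-1$ or $0$, so $D^+V\le-\lambda V$. At an impulse we have $s_i(z+\tau)\ge\max\{1,e^{-d_i}\}s_i(z)$. By \eqref{eq:jump} and \eqref{eq:J}, this gives $V\le\max\{V^-,\gamma(|u^-|)\}$. Hence $V(t)\le\max\{e^{-\lambda(t-t_0)}V(t_0),\gamma(\|u\|_{[t_0,t]})\}$.

Conversely, let $N_0\in\N$ and let a cycle of $\hat\Gamma$ have product at least $1$. It contains entries of $J$ and $E$, and these alternate. Realize an entry of $\Gamma$ by a link. Realize $J_{ii}$ by a burst of $N_0$ impulses passed in subsystem $i$, or by no step if $d_i\ge0$. Realize $E_{ii}$ by a flow of length $b$ in subsystem $i$, which resets the debt. Repeating the cycle gives arbitrarily long chains with gain at least $1/2$, contrary to \eqref{eq:chain}.
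\end{pf}

\begin{remark}
For $d:=\min_id_i<0$ and $c:=\min_ic_i$, the condition of \cite{DKMN} is $c\tau+d>0$. It corresponds to the special choice of $s^1$ as a multiple of $s^0$. For two subsystems with $d_1,d_2\le0$, Theorem~\ref{th:block} requires only $c_i\tau+d_i>0$, $i=1,2$, and
\begin{equation}\label{eq:two}
\gamma_{12}\gamma_{21}<\min\{1,e^{N_0(c_1\tau+d_2)},e^{N_0(c_2\tau+d_1)}\}.
\end{equation}
Weights that are exponential in a clock appear in \cite{LNT14,MYL18}. The theorem identifies the best such weights, and shows that for integer $N_0$ nothing is lost by using them.
\end{remark}

\subsection{Nonlinear gains}

Let the data be exponential, with arbitrary gains. Let each group be subject to exactly one constraint, and denote by $\sigma_i,\tau_i,N_i$ the parameters for the group of subsystem $i$. The signs may differ, so unstable flows and unstable jumps can occur in the same network. Define
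\[
K_i:=\begin{cases}\sup_{k=0,1,\dots}e^{-d_ik-c_i\tau_i(k-N_i)_+},&\sigma_i=1,\\ \max\{1,e^{-c_i\tau_iN_i}\},&\sigma_i=-1.\end{cases}
\]

\begin{theorem}\label{th:nonlin}
Let \eqref{eq:J} hold. For every $\theta\ge0$ the data guarantee ISS if
\begin{itemize}
\item[(i)] $c_i\tau_i+d_i>0$ for all $i$, $c_i>0$ whenever $\sigma_i=1$, and $d_i\ge0$ whenever $\sigma_i=-1$;
\item[(ii)] the matrix $(K_i\gamma_{ij})$ satisfies the small-gain condition.
\end{itemize}
If $\theta>0$ and $\theta\ge N_i\tau_i$ for all $i$ with $\sigma_i=1$, then (i) and (ii) are also necessary.
\end{theorem}

Sufficiency is in the spirit of the trajectory-based small-gain theorems \cite{DRW07,TWJ09}. The main point is that the constants $K_i$ cannot be improved.

\begin{pf}
Assume (i) and (ii). As $K_i\ge1$, the matrix $\Gamma$ satisfies the small-gain condition. Split a chain at its $m$ links and jump links into $m+1$ pieces. By \eqref{eq:J}, a jump link into subsystem $i$ can be given the gain $\gamma_{ij}$, provided that for $d_i<0$ its impulse is counted in the next piece.

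A piece in subsystem $i$ with duration $t$ and $k$ impulses has gain $e^{-d_ik-c_it}$. Here $k\le N_i+t/\tau_i$ if $\sigma_i=1$, and $k\ge(t/\tau_i-N_i)_+$ if $\sigma_i=-1$. By (i), this gain is at most $K_i<\infty$, and it tends to $0$ uniformly as $t\to\infty$.

Let $K:=\max_iK_i$. Let $\kappa$ be the maximum of $\Id$ and the compositions of the functions $K_i\gamma_{ij}$ along simple paths. Let $\rho$ be the maximum of their compositions along simple cycles. By (ii), $\rho(r)<r$ for $r>0$. Removing cycles shows that the composition along any walk is at most $\kappa$, and along a closed walk at most $\rho$. A walk with $m$ edges returns at least $\lfloor m/n\rfloor$ times to some vertex. Therefore
\[
G_\pi(r)\le\kappa(Kr),\qquad G_\pi(r)\le\kappa\circ\rho^{\lfloor m/n\rfloor}\circ\kappa(Kr).
\]
Thus $G_\pi(r)$ is small if $m$ is large. If $m$ is bounded and $|\pi|$ is large, then some piece is long and has a small gain $\eps$, so that $G_\pi(r)\le\kappa(\eps\kappa(Kr))$. This proves \eqref{eq:chain}.

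Now assume \eqref{eq:chain}. Consider chains that stay in subsystem $i$. The sequence of period $\tau_i$ gives $c_i\tau_i+d_i>0$. For $\sigma_i=1$ the empty sequence gives $c_i>0$. For $\sigma_i=-1$ large bursts give $d_i\ge0$. This is (i).

Starting with zero debts, there are pieces in subsystem $i$ with gain arbitrarily close to $K_i$. For $\sigma_i=1$, place the $l$th impulse at the time $(l-N_i)_+\tau_i+l\eps$, $l=1,\dots,k$. For $\sigma_i=-1$, flow for slightly less than $N_i\tau_i$ if $c_i<0$, and take the empty piece otherwise.

Join such pieces by links of length $\theta$. Outside the pieces in its own subsystems, give a group no impulses if its constraint is upper, and very frequent impulses if it is lower. By the assumption on $\theta$, we can arrange that all debts vanish at the end of each link. So every composition of the $K_i\gamma_{ij}$ along a walk with $m$ edges is a limit of gains of chains with $|\pi|\ge m\theta$. A cycle violating (ii), repeated many times, would contradict \eqref{eq:chain}.
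\end{pf}

\subsection{Systems with time-delays and different impulse sequences}

Now let the data be linear, and let $\Simp$ be any nonempty dwell-time class. We assume neither \eqref{eq:J} nor a bound on $\theta$.

We describe chains by an automaton. Its states are \emph{active} states $(i,*,z)$ and \emph{waiting} states $(i,a,z)$, where $a\in[0,\theta]$ and $z\in\prod_q[0,b_q]$ is the vector of debts. There are four kinds of \emph{moves}.
\begin{itemize}
\item A \emph{lapse} of length $\ell$ updates $z$ by \eqref{eq:debt}. In an active state its gain is $e^{-c_i\ell}$. In a waiting state its gain is $1$, and it increases $a$ by $\ell$.
\item An \emph{impulse} of a group updates $z$ by \eqref{eq:debt}. Its gain is $e^{-d_i}$ if the state is active and $i$ belongs to the group, and $1$ otherwise. In waiting states it is available only if $\theta>0$.
\item A \emph{departure} leads from $(j,*,z)$ to $(j,0,z)$ with gain $1$.
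\item An \emph{arrival} leads from $(j,a,z)$ to $(i,*,z)$ with gain $\gamma_{ij}$. Alternatively, it includes an impulse of the group of $i$, updates $z$, and has gain $\chi_{ij}$.
\end{itemize}
A move is permitted if its gain is positive and it keeps $a\le\theta$ and all $z_q\le b_q$. A \emph{run} is a finite sequence of permitted moves from an active state with $z=0$ to an active state. Its gain is the product of the gains, and its duration is the total length of its lapses. Since \eqref{eq:debt} is monotone, moves that are permitted from some $z$ are also permitted from $z=0$.

For $0<h\le\min_q\tau_q$, round the parameters to multiples of $h$ as follows: $\theta$ and the $b_q$ upwards, $\tau_q$ downwards for upper constraints and upwards for lower ones. This can only enlarge the delay and the class. Let $\G_h$ be the graph of the automaton for the rounded parameters, restricted to $a,z_q\in h\Z$ and to lapses of length $h$. It has $n(2+\theta/h)\prod_q(1+b_q/h)$ vertices, in terms of the rounded parameters.

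\begin{definition}
The graph $\G_h$ \emph{passes} if no cycle has gain greater than $1$ and every cycle containing a lapse has gain less than $1$.
\end{definition}
It suffices to check simple cycles. In logarithms this is a standard cycle problem for weighted graphs.

\begin{theorem}[Finite small-gain test]\label{th:graph}
If $\theta=0$, assume that $\Gamma$ satisfies the small-gain condition.
\begin{itemize}
\item[(a)] If $\G_h$ passes for some $h$, then the data guarantee ISS over $\Simp$.
\item[(b)] Let $\theta$ and all $\tau_q,b_q$ be multiples of $h$, and suppose that $\G_h$ does not pass. If the constraints have one sign, then the data do not guarantee ISS over $\Simp$. For arbitrary signs, they do not guarantee ISS once all $b_q$ are increased by any positive amount.
\item[(c)] If the constraints have one sign, then for arbitrary real parameters the data guarantee ISS over $\Simp$ if and only if $\G_h$ passes for all sufficiently small $h$.
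\end{itemize}
\end{theorem}

\begin{pf}
Consider a run with a fixed list of instantaneous moves, made at times $t_1\le\dots\le t_k$. Let $t_0=0$, and let $t_{k+1}$ be its duration. By \eqref{eq:debt}, the run is permitted exactly if each wait lasts at most $\theta$ and
\begin{equation}\label{eq:diff}
\sigma_q\big(\tau_q\nu-(t_{l'}-t_l)\big)\le b_q
\end{equation}
for every $q$ and every stretch of the run from $t_l$ to $t_{l'}$, where $\nu$ is the number of impulses of the group in the stretch. The duration and the logarithm of the gain are affine functions of the $t_l$.

\emph{Step 1: every chain gives a run with the same gain and duration.} Flows and passes are spent in active states, with the impulses of all groups inserted at their times. A link from $(j,s)$ to $(i,t)$ becomes a departure, a wait containing the impulses in $(s,t]$, and an arrival. A jump link becomes a departure, a wait containing the impulses in $[s,t)$, an arrival with an impulse, and then the impulses of the other groups at $t$.

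\emph{Step 2: proof of (a).} If $\G_h$ passes, there is $\lambda>0$ such that every simple cycle has gain at most $e^{-\lambda\cdot\text{duration}}$. Hence every path in $\G_h$ has gain at most $Ce^{-\lambda\cdot\text{duration}}$.

By Step~1, a chain $\pi$ gives a run for the rounded parameters. For $\xi\in[0,1)$ replace every $t_l$ by $h\lfloor t_l/h+\xi\rfloor$. This map is monotone and commutes with shifts by $h$. It therefore preserves the order of the moves, the bound on the waits and \eqref{eq:diff}, and it produces a path in $\G_h$. The average of $h\lfloor t_l/h+\xi\rfloor$ over $\xi$ is $t_l$. So $\ln G_\pi+\lambda|\pi|$ is the average of the corresponding quantities for these paths, and $G_\pi\le Ce^{-\lambda|\pi|}$. Theorem~\ref{th:main} applies.

\emph{Step 3: for constraints of one sign, every run is approximated in gain and duration by chains.} Call a run \emph{separated} if its instantaneous moves occur at distinct positive times, except that a departure may coincide with its arrival. Reading Step~1 backwards, a separated run is a chain, provided that its impulses can be continued to some $T\in\Simp$.

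For upper constraints, delete the impulses made in waiting states. Insert a short active lapse before each instantaneous move made from an active state. This separates the run and preserves \eqref{eq:diff}. Continue without impulses.

For lower constraints, let $L$ be the duration of the run and put
\begin{equation}\label{eq:pert}
t_l':=t_l-\eps\min\{t_l,L\}+\eps'(1-2^{-l}).
\end{equation}
If $\theta=0$, a departure and its arrival receive the same index $l$ here. Choose $0<\eps'<\eps\min_qb_q$, and also $\eps'\le\eps\theta$ if $\theta>0$. The new run is separated, its waits last at most $\theta$, and \eqref{eq:diff} holds strictly. Continue with very frequent impulses. Finally let $\eps\to0$.

\emph{Step 4: proof of (b).} A violating cycle contains an active state, since other cycles have gain $1$ and no lapse. Repeating it from $z=0$ gives runs whose gains tend to infinity, or runs of unbounded duration with gain at least $1$. For constraints of one sign, Step~3 shows that \eqref{eq:chain} fails.

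For arbitrary signs, we first continue each such run for infinite time. If the cycle contains a lapse, we keep repeating it. Otherwise the cycle contains no impulse of a group with an upper constraint, because that debt could not decrease again. The run then ends at time $0$ with $z=0$, and we continue with the impulses of any $T\in\Simp$. Now apply \eqref{eq:pert} to the whole infinite sequence, with $L$ the duration of the finite run. The finite run becomes separated and its waits last at most $\theta$. All time differences change by at most $\eps L+\eps'$. For small $\eps$ we thus obtain chains of the enlarged class, and \eqref{eq:chain} fails for that class.

\emph{Step 5: proof of (c).} By (a), only necessity remains. By Proposition~\ref{prop:lin}(a) and Step~3, all runs for the original parameters have gain at most $Ce^{-\lambda\cdot\text{duration}}$. We convert a run of duration $L$ for the rounded parameters into one for the original parameters.

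For lower constraints, divide all times by a suitable factor $1+O(h)$.

For upper constraints, delete the impulses made in waiting states. Replace the excess of each wait over $\theta$, which is at most $h$, by an active lapse before the departure. Then insert an active lapse of length $3h$ before each impulse of a constrained group. If the impulse belongs to an arrival, insert it before the departure. A stretch with $\nu\ge2$ impulses of a group now lasts at least
\[
\nu(\tau_q-h)-(b_q+h)+3h(\nu-1)\ge\nu\tau_q-b_q.
\]
For $\nu\le1$, \eqref{eq:diff} holds because $b_q\ge\tau_q$. The number of shortened waits and inserted lapses is $O(1+L)$.

In both cases the duration and the logarithm of the gain change by $O(h)(1+L)$. For small $h$, all runs for the rounded parameters therefore have gain at most $C'e^{-\lambda L/2}$. So $\G_h$ has no violating cycle.
\end{pf}

\begin{remark}
In (b), suppose that the constraints have one sign and that some cycle has gain greater than $1$. By Proposition~\ref{prop:lin}(b), a single network with the given data then has an unbounded solution for a periodic $T\in\Simp$.
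\end{remark}

\section{Examples}

Consider first a single system with $c=2$, $d=-1$, $\theta=0.7$ and the class $\Simp[1.55,1]$. Then $\tau=1$, $N_0=1.55$ and $\eta=0.15$. We find $p_-=3$, $p_+=7$ and $\delta_\pm=0.1$, so $\Delta=\min\{1/30,1/70,1/100\}$. The optimal constant is $\gamma^*=e^{-0.69}\approx0.50$, compared with $e^{-\mu}\approx0.21$ in \cite{DKMN}.

Next, for $\kappa>0$ consider the network
\begin{align*}
\dot x_1(t)&=-2x_1(t)+\kappa x_2(t-\theta), & x_1(t)&=e^{1/2}x_1^-(t),\ t\in T_1,\\
\dot x_2(t)&=-8x_2(t)+4\kappa x_1(t-\theta), & x_2(t)&=e^{2}x_2^-(t),\ t\in T_2.
\end{align*}
With $V_i=|x_i|$ it has linear data with $(c_1,c_2)=(1,4)$, $(d_1,d_2)=(-\frac12,-2)$, $\gamma_{12}=\gamma_{21}=\kappa$ and $\chi_{ij}=0$. Let the impulses in each $T_i$ be at least one time unit apart, that is, $\tau=N_0=1$. Since $\min_ic_i+\min_id_i<0$, the dwell-time conditions of \cite{DKMN,DaF16} fail for these data, whatever $\kappa$ is. For $\kappa<1$, the data guarantee ISS exactly in the following cases:
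\begin{center}
\begin{tabular}{lll}
impulse sequences & delay & condition\\ \hline
$T_1=T_2$ & $\theta=0$ & $\kappa^2<e^{-1}$\\
independent & $\theta=0$ & $\kappa^2<e^{-3/2}$\\
equal or independent & $\theta\ge1$ & $\kappa^2<e^{-5/2}$
\end{tabular}
\end{center}
The first row is \eqref{eq:two}. The third is Theorem~\ref{th:nonlin} with $K_i=e^{-d_i}$.

For the second row we use $\G_1$. Let a cycle contain $F_i$ lapses in subsystem $i$, $k_i$ impulses of gain $e^{-d_i}$, and $m$ arrivals in subsystem $2$. Two impulses of one group are separated by a lapse. Hence $k_1\le F_1+F_2$ and
\[
k_2\le F_2+\min\{F_1,m\}\le F_2+\tfrac14F_1+\tfrac34m.
\]
The logarithm of the gain is therefore at most $m(\frac32+\ln\kappa^2)-\frac32F_2$. For $m=0$ it is at most $-\frac12F_1-\frac32F_2$. So $\G_1$ passes if $\kappa^2<e^{-3/2}$. Conversely, take the cycle consisting of a lapse and an impulse in subsystem $1$, a link, an impulse in subsystem $2$ and a link back. Its gain is $e^{3/2}\kappa^2$.

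\section{Conclusions}

We have characterized the Lyapunov data which guarantee ISS of an impulsive network, allowing nonlinear rates and gains, time-delays and different impulse sequences. From this we have derived the optimal Razumikhin constant, optimal small-gain conditions in matrix form, and finite tests for linear gains.

Necessity refers to the data. A particular network may be ISS although its data fail the test, and one then needs other Lyapunov functions or further information, as in \cite{SDA23}. In the delay-free case we have kept the usual small-gain condition as a hypothesis.

Three questions remain open. If upper and lower constraints are combined, we have shown the finite test to be exact only up to an arbitrarily small change of the chatter bounds. For networks with incommensurable parameters we have a sequence of tests rather than a single one. For nonlinear data outside the range of Theorem~\ref{th:nonlin}, condition \eqref{eq:chain} is exact, but we have no explicit form of it.

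\end{document}
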